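\documentclass{amsart}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\a{{\bf a}}
\def\b{{\bf b}}
\def\z{{\bf z}}
\def\e{\varepsilon}
\def\dv{{\rm div}\,}
\def\step{\Delta t}
\def\uin{u_{\rm in}}
\def\pf{\noindent{\bf Proof.} }
\def\fin{\hfill$\Box$\medskip}

\begin{document}

\title[Convergence to discontinuous travelling waves]{Convergence to discontinuous travelling waves\\ for a flux--limited reaction--diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behaviour of compactly supported entropy solutions of a flux--limited reaction--diffusion equation of porous media type, in any dimension. Every invading solution converges to the discontinuous travelling wave of minimal speed, up to a logarithmic lag and a Lipschitz shift depending on the direction. A shock appears at the boundary of the support even if the datum is smooth. For Fisher--KPP reactions this holds for all nontrivial data.
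\end{abstract}

\maketitle

\section{Introduction}

This paper describes the large time behaviour of the flux--limited reaction--diffusion problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t=\dv\a(u,\nabla u)+F(u)&\hbox{in } ]0,\infty[\times\R^N,\\[2mm]
u(0,x)=u_0(x)&\hbox{in }\R^N,
\end{array}\right.
\end{equation}
where
$$
\a(v,p):=\frac{\nu\,v^m\,p}{\sqrt{v^2+\frac{\nu^2}{c_0^2}|p|^2}},\qquad m>1 .
$$
The datum has compact support and values in $[0,1]$, and the reaction satisfies
\begin{equation}\label{F}
F\in C^2([0,1]),\qquad F(0)=F(1)=0,\qquad F'(1)<0 .
\end{equation}
After a change of units we may take $\nu=c_0=1$.

Fluxes that saturate at large gradients were proposed by Rosenau \cite{Ros}. For $m=1$ and $F=0$ one has the relativistic heat equation, which Brenier \cite{Bre} obtained from optimal transport. Andreu, Caselles and Maz\'on proved well--posedness in a class of entropy solutions \cite{ACM1,ACM2,ACM3}. These solutions spread with finite speed \cite{ACMM} and may be discontinuous. A jump from a height $h$ down to zero has a vertical tangent at its top and advances with speed $h^{m-1}$ \cite{Cas}. The survey \cite{Survey} gives an account of the theory.

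Much of the interest in coupling these fluxes with reactions comes from developmental biology. Under linear diffusion every cell receives a morphogen instantly, whereas the response of a cell depends on how long it has been exposed. For this reason Andreu, Calvo, Maz\'on and Soler \cite{ACMS} considered a flux--limited model for the transport of Sonic Hedgehog, and solved its diffusive part, with $m=1$, on an interval with prescribed influx; see also \cite{Ver}. What one expects of such a model is that the signal travels as a sharp front. Travelling waves were then constructed for $m=1$ in \cite{CGSS} and for $m>1$ in \cite{Inv}; see also \cite{AC}. The following ones are the relevant waves for us.

\begin{definition}\label{wave}{\rm
A {\it sharp wave} is a pair $(\sigma,U)$, where $\sigma>0$, $U=0$ in $[0,\infty[$, $U\in C^2(]-\infty,0[)$ and
$$
\a(U,U')'+\sigma U'+F(U)=0,\qquad U'<0\qquad\hbox{in }]-\infty,0[,
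$$
$$
U(-\infty)=1,\quad U'(-\infty)=0,\qquad U(0_-)=u_+:=\sigma^{\frac1{m-1}},\quad U'(0_-)=-\infty .
$$}
\end{definition}

Calvo, Campos, Caselles, S\'anchez and Soler \cite{Inv} proved that, if $F>0$ in $]0,1[$, there is an entropy travelling wave for every speed greater than or equal to a number $\sigma_{ent}>0$, and that the wave of speed $\sigma_{ent}$ is a sharp wave. They also gave numerical evidence that these patterns attract time dependent solutions and that the dynamics creates shocks. To our knowledge no stability result for them has been proved, even locally and in one dimension.

For other diffusions this kind of question has a long history. Convergence to bistable fronts of the semilinear equation is due to Fife and McLeod \cite{FM}. The logarithmic effect of curvature was found by Uchiyama \cite{Uch}, and the dependence of the shift on the direction was studied by Roussier \cite{Rou}. Bir\'o \cite{Biro} and Du, Quir\'os and Zhou \cite{DQZ} treated the porous medium equation, whose waves are continuous. Discontinuous waves of a hyperbolic Fisher--KPP model and their linear stability appear in \cite{BCN}. In (\ref{P}) the front is a shock whose speed depends on its height, and the height is set by the parabolic region behind it. Moreover, no continuity estimate or strong maximum principle is available for entropy solutions.

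The next theorem settles the question for compactly supported data. We write $x=re$ with $r\ge0$ and $e\in S^{N-1}$, and put
\begin{equation}\label{xi}
\xi(t):=\sigma t-\frac{(N-1)\gamma}{\sigma}\log t ,
\end{equation}
where $\gamma\in\,]0,1[$ is given in terms of the wave by (\ref{gamma}). Pointwise values of $u$ refer to the representative fixed in Section 2.

\begin{theorem}\label{main}
Let $m>1$ and $N\ge1$. Assume that $F$ satisfies (\ref{F}) and admits a sharp wave $(\sigma,U)$, as is always the case if $F>0$ in $]0,1[$. There exist $\e_0\in\,]0,1[$ and $\rho_0>0$, depending only on $m$, $N$ and $F$, with the following property. Let $u$ be the entropy solution of (\ref{P}) with compactly supported datum $0\le u_0\le1$, and suppose that
\begin{equation}\label{inv}
u(t_0)\ge1-\e_0\ \hbox{ in some ball of radius $\rho_0$, for some } t_0\ge0 .
\end{equation}
\begin{itemize}
\item[(i)] There is a Lipschitz function $s:S^{N-1}\to\R$ such that, for every $\e>0$, all large $t$, and all $r$ and $e$,
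$$
(1-\e)\,U\big(r-\xi(t)-s(e)+\e\big)\le u(t,re)\le(1+\e)\,U\big(r-\xi(t)-s(e)-\e\big).
$$
\item[(ii)] For large $t$ the support of $u(t)$ is $\{re:0\le r\le R(t,e)\}$, where $R(t,\cdot)$ is Lipschitz and $R(t,\cdot)-\xi(t)\to s$ uniformly. The inner trace $\uin(t,e):=\lim_{r\uparrow R(t,e)}u(t,re)$ satisfies
$$
\lim_{t\to\infty}\ \sup_{e}\int_t^{t+1}|\uin(\tau,e)-u_+|\,d\tau=0 .
$$
\item[(iii)] If $N=1$, or if $u_0$ is radial, then $\uin(t,e)\to u_+$ and
$$
\lim_{t\to\infty}\big\|u(t,x)-U\big(|x|-R(t,x/|x|)\big)\big\|_{L^\infty(\R^N)}=0 .
$$
\end{itemize}
Finally, if $F>0$ in $]0,1[$ and $F'(0)>0$, then (\ref{inv}) holds for every $u_0\not\equiv0$.
\end{theorem}

Condition (\ref{inv}) is clearly necessary for (i). By (ii), every invading solution develops shocks, however smooth its datum. There is no logarithmic term when $N=1$, even if $F'(0)>0$. For nonradial solutions in dimension $N\ge2$ we obtain the height of the shock only in time average. The restriction $m>1$ is essential, since we use that a lower shock is slower.

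Three ingredients go into the proof. The first is an integral inequality on the subgraph of $u$, in the spirit of the kinetic formulations of \cite{LPT,CP}. It allows comparison with discontinuous profiles and asks for no regularity of $u$. Other comparison principles for entropy sub-- and supersolutions can be found in \cite{ACMM,GMP}. The second is a substitute for Hopf's lemma at the shock: a deficit behind the front reaches the shock and delays it. The third is a reduction to radial comparisons about suitably displaced centres, based on the reflection method \cite{Jon,ArCa}. We also borrow the multiplicative form of the Fife--McLeod barriers from \cite{Biro,DQZ}, and the squeezing scheme from Chen \cite{Chen}.

Section 2 collects what we need about entropy solutions. Section 3 studies how the sharp wave responds to curvature. The comparison principle is proved in Section 4 and used in Section 5 to obtain two stability estimates. Section 6 contains the proof of Theorem \ref{main}.

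\section{Preliminaries}

\subsection{Properties of the flux}
We extend $F$ to a $C^2$ function on $[0,2]$ and put $\Lambda:=\max|F'|$. The letter $C$ stands for various constants. The flux is of class $C^1$ for $v\geq0$, and
$$
|\a(v,p)|\le v^m,\qquad|\partial_v\a(v,p)|\le(m+1)v^{m-1},\qquad\a(\alpha v,\alpha p)=\alpha^m\a(v,p).
$$
The matrix $\partial_p\a$ is symmetric, with
\begin{equation}\label{ell}
v^{m+2}(v^2+|p|^2)^{-3/2}\,{\rm Id}\le\partial_p\a(v,p)\le v^{m-1}\,{\rm Id}.
\end{equation}
In particular $\a$ is monotone in $p$. For smooth positive functions we write
$$
\mathcal N\psi:=\psi_t-\dv\a(\psi,\nabla\psi)-F(\psi).
$$

\subsection{Entropy solutions and their approximation}
We use the existence and uniqueness theory of \cite{ACM1,ACM2,ACM3}, recalled for (\ref{P}) in the appendix of \cite{Inv}, only through the following statement. The construction it describes is also the one followed in \cite{ACMS}.

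\begin{theorem}\label{known}
For $u_0\in L^1(\R^N)$ with $0\le u_0\le1$, problem (\ref{P}) has a unique entropy solution $u\in C([0,\infty[;L^1(\R^N))$. It satisfies $0\le u\le1$ and
\begin{equation}\label{weak}
u_t=\dv\z+F(u)\ \hbox{ in }\mathcal D',\qquad|\z|\le u^m .
\end{equation}
It is obtained in two steps.
\begin{itemize}
\item[(a)] Given $\step>0$ and $f\in L^1(\R^N)$ with $0\le f\le1$, the equation
\begin{equation}\label{reg}
w_n-\step\;\dv\Big(\a(w_n,\nabla w_n)+\frac1n\nabla w_n\Big)=f
\end{equation}
has a solution $w_n\in W^{1,2}(\R^N)$ with $0\le w_n\le1$. A subsequence converges a.e.\ to $\mathcal R_{\step}f$, where $\mathcal R_{\step}$ is the resolvent of the diffusion operator, an $L^1$--contraction.
\item[(b)] $u$ is the semigroup solution. Thus, if $u^0=u_0$ and
$$u^{k+1}=\mathcal R_{\step}\big(u^k+\step\,F(u^k)\big),$$
the associated step functions converge to $u$ in $L^1(\R^N)$ as $\step\to0$, locally uniformly in time.
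\end{itemize}
\end{theorem}

As usual, $F$ may be evaluated explicitly in (b) because it is Lipschitz. We take $\Lambda\step\le1$, so that $v\mapsto v+\step F(v)$ is a nondecreasing map of $[0,1]$ onto itself. Testing (\ref{reg}) with $w_n$ and its truncations gives
$$
\|w_n\|_1\le\|f\|_1,\qquad\frac{\step}{n}\|\nabla w_n\|_2^2\le\|f\|_2^2 .
$$
Since $|\a(w_n,\nabla w_n)|\le w_n$, cut--off functions show that constants are admissible test functions and that the tails of $w_n$ are uniformly small. Hence the convergence in (a) also holds in $L^1$.

For each $t$ we define $u(t,x)$ at every point as the lower limit of the means of $u(t)$ over $B_\varrho(x)$ as $\varrho\to0$. An a.e.\ inequality between $u(t)$ and a profile then holds at all continuity points of the profile. The sphere where the profile jumps is covered by an arbitrarily small further shift, which we shall not mention again.

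\subsection{Finite speed and reflection}

\begin{lemma}\label{speed}
If $u\le k$ in $[t_0,t_1]\times B_\varrho(x_0)$ and $u(t_0)=0$ in $B_\varrho(x_0)$, then $u(t,x)=0$ for $t\in[t_0,t_1]$ and $|x-x_0|<\varrho-k^{m-1}(t-t_0)$.
\end{lemma}

\pf Test (\ref{weak}) with $\eta=(\varrho-k^{m-1}(t-t_0)-|x-x_0|)^+$. Since $|\z|\le k^{m-1}u$ on its support, $\frac d{dt}\int u\eta\le\Lambda\int u\eta$. \fin

From now on $R_0>0$ is such that ${\rm supp}\,u_0\subset B_{R_0}(0)$.

\begin{lemma}\label{refl}
For all $t\ge0$, $r\geq 0$ and $e,e'\in S^{N-1}$,
\begin{equation}\label{M}
u(t,r'e')\le u(t,re)\qquad\hbox{if } r'\ge4R_0\hbox{ and } r'-r\ge2R_0|e-e'| .
\end{equation}
Consequently, if $0<\delta\le R_0$ and $K=4R_0^2/\delta$,
\begin{align}
u(t,x)&\le u\big(t,(|x+Ke|-K-\delta)e\big)&&\hbox{for }|x|\ge K^2/\delta,\label{Tup}\\
u(t,x)&\ge u\big(t,(|x-Ke|+K+\delta)e\big)&&\hbox{for all }x.\label{Tlow}
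\end{align}
\end{lemma}

\pf Let $D$ be a half--space containing $B_{R_0}(0)$, and let a star denote reflection in $\partial D$. Suppose that $f^*\le f$ in $D$ in (\ref{reg}). The function $d$, equal to $(w_n^*-w_n)^+$ in $D$ and to zero elsewhere, belongs to $W^{1,2}\cap L^1$. Test the difference of the equations for $w_n^*$ and $w_n$ with $\min(d,\e)$. Monotonicity in $p$ and the bound on $\partial_v\a$ give
$$
\int d\min(d,\e)+\frac{\step}n\int_{[d<\e]}|\nabla d|^2\le C\step\int_{[d<\e]}d\,|\nabla d| .
$$
By Young's inequality, $\int d\min(d,\e)\le C_n\,\e\int_{[d<\e]}d$. Dividing by $\e$ and letting $\e\to0$, we get $d=0$. Since $u_0^*=0$ in $D$, Theorem \ref{known} yields $u(t)^*\le u(t)$ in $D$.

The bisector of $x=re$ and $x'=r'e'$ leaves $B_{R_0}(0)$ on the side of $x$ whenever $r'^2-r^2\ge2R_0|x-x'|$. This holds under the conditions in (\ref{M}), because $|x-x'|\le r'-r+\frac12(r+r')|e-e'|$. Thus (\ref{M}) is proved.

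Finally, for $x=re'$,
$$
|x+Ke|\le r+K-\frac K2|e-e'|^2+\frac{K^2}{2r},\qquad|x-Ke|\ge r-K+\frac K2|e-e'|^2 ,
$$
and $\frac K2|e-e'|^2\ge2R_0|e-e'|-\frac\delta2$. Hence (\ref{Tup}) and (\ref{Tlow}) are instances of (\ref{M}). \fin

\section{The Travelling Wave Problem}

A front with speed $c$ and mean curvature $\kappa$ is governed by
\begin{equation}\label{ode}
\a(U,U')'+\kappa\,\a(U,U')+cU'+F(U)=0 .
\end{equation}
For a decreasing solution we regard $J=-\a(U,U')$ and $Z=1/|U'|$ as functions of the level $v=U$. Then
\begin{equation}\label{hodo}
J'(v)=c-\big(F(v)-\kappa J\big)Z,\qquad Z=\frac{\sqrt{v^{2m}-J^2}}{v\,J}.
\end{equation}
With $J$ corresponding to the sharp wave, we define
\begin{equation}\label{gamma}
\gamma:=\frac{\displaystyle\int_{u_+}^1\Pi\,\frac{\sqrt{v^{2m}-J^2}}{v}\,dv}{\displaystyle u_++\int_{u_+}^1\Pi\,dv},\qquad
\Pi(v):=\exp\Big(-\int_{u_+}^v\frac{F(w)\,w^{2m-1}\,dw}{J^2\sqrt{w^{2m}-J^2}}\Big).
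\end{equation}
The integral in $\Pi$ converges at $u_+$, since $(v^m-J)'=(m-1)\sigma$ there. The function $\Pi$ is bounded, since $F>0$ near $1$. Hence $0<\gamma<1$.

\begin{proposition}\label{family}
For small $|\kappa|$ there is a pair $(\sigma_\kappa,U_\kappa)$ that satisfies (\ref{ode}) with $c=\sigma_\kappa$ in $]-\infty,0[$, together with all the remaining conditions of Definition \ref{wave}. It equals $(\sigma,U)$ for $\kappa=0$, is $C^1$ in $\kappa$ for $y<0$, and has the following properties, with constants independent of $\kappa$.
\begin{itemize}
\item[(a)] $\sigma_\kappa=\sigma-\gamma\kappa+O(\kappa^2)$.
\item[(b)] There is $\lambda>0$ such that, for $y\le-1$,
$$1-U_\kappa+|U_\kappa'|+|U_\kappa''|\le Ce^{\lambda y},\qquad|U''|+|U'''|\le C|U'|.$$
For each $\delta>0$, $|U'_\kappa|$ is bounded away from zero where $0<U_\kappa\le1-\delta$.
\item[(c)] $|\partial_\kappa U_\kappa|\le C(1+|U_\kappa'|)$ for $y<0$, and for all $y$
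$$(1-C|\kappa|)\,U(y+C|\kappa|)\le U_\kappa(y)\le(1+C|\kappa|)\,U(y-C|\kappa|).$$
\item[(d)] Let $X_\kappa(v)$ be the inverse of $U_\kappa$ and $J_\kappa(v)$ its flux. Extend them to $0\le v\le U_\kappa(0_-)$ by $X_\kappa=0$ and $J_\kappa=\sigma_\kappa v$. Then $X_\kappa$ is $C^1$, and $J_\kappa$, $J_\kappa'$ are continuous, as functions of $(\kappa,v)$ for $0\le v<1$.
\end{itemize}
\end{proposition}

\pf Put $v=U$ and $U'=-v\tan\omega$, so that $J=v^m\sin\omega$. Introduce a parameter $\tau$ by $\dot y=\cos^2\omega$. Equation (\ref{ode}) becomes
\begin{align*}
\dot v&=-v\sin\omega\cos\omega,\\
\dot\omega&=(m\sin\omega-cv^{1-m})\sin\omega+\big(v^{-m}F(v)-\kappa\sin\omega\big)\cos\omega .
\end{align*}
This system is of class $C^2$ for $v>0$, also across $\omega=\pi/2$. The eigenvalues at $(1,0)$ are the roots of $\ell^2+(c+\kappa)\ell+F'(1)=0$, so this point is a saddle. For $(c,\kappa)=(\sigma,0)$ the sharp wave is a branch of its unstable manifold. It reaches $\omega=\pi/2$ at $v=u_+$, where $\dot\omega=m-1>0$. For nearby parameters the branch therefore first meets $\omega=\pi/2$ transversally, at a level $V(c,\kappa)$ of class $C^2$.

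The function $V(\cdot,0)$ is nonincreasing. Indeed, $J\sim\ell(c)(1-v)$ as $v\to1$, and the positive eigenvalue $\ell(c)$ decreases strictly with $c$. So the flux for a larger speed is the smaller one near $v=1$. By (\ref{hodo}) it stays smaller as $v$ decreases, and it cannot be the first to reach the curve $J=v^m$. Thus $\partial_c(V^{m-1}-c)\le-1$ at $(\sigma,0)$, and the equation $V(c,\kappa)^{m-1}=c$ defines a $C^2$ function $c=\sigma_\kappa$.

Normalize the corresponding orbit by $\omega=\pi/2$ and $y=0$ at $\tau=0$. The unstable manifold theorem with parameters gives
$$
|1-v|+\omega+|\partial_\kappa v|+|\partial_\kappa\omega|\le Ce^{\lambda\tau}\qquad\hbox{for }\tau\le0 .
$$
Hence $y-\tau$ and $\partial_\kappa y$ are bounded, and $\partial_\kappa y=0$ at $\tau=0$. Also $1-U\le C|U'|$ for $y\le-1$, by the direction of the unstable eigenvector. These facts and (\ref{ode}) give (b). Part (c) follows from $\partial_\kappa U_\kappa=\partial_\kappa v-U_\kappa'\,\partial_\kappa y$ and from comparing the two curves at equal values of $\tau$. For (d), observe that $\partial_vX_\kappa=-Z$, $\partial_\kappa X_\kappa=\partial_\kappa y+Z\partial_\kappa v$ and $J_\kappa'-\sigma_\kappa$ all vanish at $\tau=0$.

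It remains to compute $\sigma':=\partial_\kappa\sigma_\kappa$ at $\kappa=0$. The derivative $j=\partial_\kappa J_\kappa(v)$ at $\kappa=0$ equals $\partial_\kappa(v^m\sin\omega)-J'\partial_\kappa v$. It tends to $0$ as $v\to1$ and to $\sigma'u_+$ as $v\downarrow u_+$. Differentiating (\ref{hodo}) in $\kappa$ gives $(\Pi j)'=\Pi\,(\sigma'+JZ)$. Integration over $]u_+,1[$ yields $\sigma'=-\gamma$. \fin

\section{Comparison with discontinuous profiles}

In this section $I=[t_1,t_2]$, and $\nabla$ and div act on the variable $x$ only.

\begin{lemma}\label{sub}
Let $v_0\in\{0,1\}$. Let $\varphi(t,x,v)\in\R$ and $\b(t,x,v)\in\R^N$ be defined in $I\times\R^N\times[0,1]$. Assume that $\varphi$ is $C^1$, that $\nabla\varphi_v$, $\b$, $\nabla\b$ are continuous, and that $\b_v$ is bounded and continuous except at finitely many values of $v$. For large $|x|$, assume that $\b=0$ and that $\varphi$ depends only on $v$, with $\varphi=0$ if $v_0=1$. Suppose that $\varphi_v\ge0$, that $\b\cdot\nabla\varphi=0$ for $v=v_0$, and that
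\begin{equation}\label{adm}
\big(\a(v,p)-\b\big)\cdot\big(\nabla\varphi+\varphi_v\,p\big)\ge0\qquad\hbox{for all }p\in\R^N .
\end{equation}
Put
$$
E(t):=\int_{\R^N}\int_{v_0}^{u(t,x)}\varphi\,dv\,dx,\qquad\mathcal G:=\varphi_t+\varphi_v\,\big(\dv\b+F(v)\big)-\b_v\cdot\nabla\varphi .
$$
Then, for $t\in I$,
\begin{equation}\label{subineq}
E(t)\le E(t_1)+\int_{t_1}^t\int_{\R^N}\int_{v_0}^{u}\big(\mathcal G+F'(v)\varphi\big)\,dv\,dx\,dt' .
\end{equation}
\end{lemma}

\pf Fix $t$ and let $w=w_n$ solve (\ref{reg}). The field ${\bf B}(x)=\int_{v_0}^{w(x)}\varphi_v\b\,dv$ belongs to $W^{1,2}$ and has compact support. By the chain rule and an integration by parts in $v$,
$$
\dv{\bf B}=\b(t,x,w)\cdot\nabla[\varphi(t,x,w)]+\int_{v_0}^w\big(\varphi_v\,\dv\b-\b_v\cdot\nabla\varphi\big)\,dv .
$$
By (\ref{adm}) with $p=\nabla w$, the first term on the right is at most $\a(w,\nabla w)\cdot\nabla[\varphi(t,x,w)]$. Test (\ref{reg}) with $\varphi(t,x,w)$. Since $\varphi_v\ge0$, the viscous term contributes at most $Cn^{-1}\|\nabla w\|_2$, and we find
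$$
\int(w-f)\,\varphi(t,x,w)\,dx\le\step\int\!\!\int_{v_0}^w\big(\varphi_v\,\dv\b-\b_v\cdot\nabla\varphi\big)\,dv\,dx+O(n^{-1/2}).
$$
Take $f=u^k+\step F(u^k)$ and $t=(k+1)\step$, and let $n\to\infty$. As $\varphi$ is nondecreasing in $v$,
$$\int_{u^k}^{u^{k+1}}\varphi\,dv\le(u^{k+1}-u^k)\,\varphi(t,x,u^{k+1}).$$
Summing in $k$ and letting $\step\to0$ gives (\ref{subineq}), because $F(u)\varphi(t,x,u)=\int_{v_0}^u(F\varphi)_v\,dv$. \fin

Fix a smooth radial function $\langle x\rangle$ that equals $|x|$ for $|x|\ge1$ and satisfies $|x|\le\langle x\rangle\le1$ for $|x|\le1$.

\begin{definition}{\rm
A function $\Psi:I\times\R\to[0,2]$ is a {\it profile with front} $\rho(t)\ge4$ if it vanishes for $r\ge\rho(t)$, is $C^1$ with $\Psi_r<0$ and $\Psi_{rr}$ continuous for $r<\rho(t)$, and coincides near the curve $r=\rho(t)$ with $\alpha(t)U_{\kappa(t)}(r-\rho(t))$. Here $\alpha>0$, $\kappa$ and $\rho$ are $C^1$ functions. We write $h(t)=\Psi(t,\rho(t)_-)$, so that $h^{m-1}=\alpha^{m-1}\sigma_\kappa$, and
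$$\psi^\eta(t,x):=\Psi(t,\langle x\rangle-\eta).$$}
\end{definition}

\begin{lemma}\label{comp}
Let $\Psi$ be a profile. Suppose that $\rho'\ge h^{m-1}$, and that $\mathcal N\psi^\eta\ge0$ in $[\psi^\eta>0]$ for all $|\eta|\le1$. If $u(t_1)\le\psi^0(t_1)$, then $u(t)\le\psi^0(t)$ for all $t\in I$. When $\Psi\le1$, the same holds with the inequalities for $\rho'$, $\mathcal N\psi^\eta$ and $u$ reversed.
\end{lemma}

\pf Let $X(t,\cdot)$ be the inverse of $\Psi(t,\cdot)$, extended by $X=\rho(t)$ for $v\le h(t)$ and by $X=-\infty$ for $v\ge\Psi(t,-\infty)$. Put $Z=-X_v$. Choose a smooth nondecreasing $H$ that vanishes exactly on $]-\infty,0]$ and equals $1$ on $[1,\infty[$. Set $\varphi=H(\langle x\rangle-X(t,v))$ and
$$
\b=\a\big(v,-\nabla\langle x\rangle/Z\big)\ \hbox{ if }v>h,\qquad\b=-h^{m-1}v\,\nabla\langle x\rangle\ \hbox{ if }v\le h .
$$
The field $\b$ matters only near the compact set where $|\langle x\rangle-X|\le1$, and we cut it off away from that set. For $v$ below or close to $h$ we have there $|x|\geq 1$ and $\b=-\alpha^mJ_\kappa(v/\alpha)\,x/|x|$. So the regularity required in Lemma \ref{sub} follows from Proposition \ref{family}(d).

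We have $\nabla\varphi+\varphi_vp=H'(\nabla\langle x\rangle+Zp)$. For $v>h$, condition (\ref{adm}) is the monotonicity of $\a$. For $v\le h$ it follows from $Z=0$ and $h^{m-1}v\ge v^m$. Moreover,
\begin{equation}\label{G}
\mathcal G=H'\,\big(Z\,\dv\b-\b_v\cdot\nabla\langle x\rangle+FZ-X_t\big).
\end{equation}
For $v\le h$ this is $H'(h^{m-1}-\rho')\le0$. For $v>h$, put $\eta=\langle x\rangle-X(t,v)$. At the point under consideration $\psi^\eta=v$, $\psi^\eta_t=X_t/Z$, and
$$
\dv\a(\psi^\eta,\nabla\psi^\eta)=\dv\b-\b_v\cdot\nabla\langle x\rangle/Z .
$$
Hence $\mathcal G=-H'Z\,\mathcal N\psi^\eta\le0$. Lemma \ref{sub} with $v_0=0$ gives $0\le E(t)\le E(t_1)+\Lambda\int_{t_1}^tE$. Since $E(t)=0$ is equivalent to $u(t)\le\psi^0(t)$, Gronwall's lemma finishes the argument.

For the reversed statement take $v_0=1$, and let $H$ equal $-1$ on $]-\infty,-1]$ and vanish exactly on $[0,\infty[$. Then $E(t)=\int\!\int_u^1|\varphi|\,dv\,dx$ vanishes if and only if $u(t)\ge\psi^0(t)$. Now $\mathcal G\ge0$, so $\int_1^u\mathcal G\,dv\le0$, and we conclude in the same way. \fin

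To check the hypothesis on $\mathcal N\psi^\eta$ we shall use that, with $\mathcal J=-\a(\Psi,\Psi_r)$,
\begin{equation}\label{radial}
\mathcal N\psi^\eta=\Psi_t+\mathcal J_r-F(\Psi)+\frac{N-1}{|x|}\,\mathcal J\qquad\hbox{for }|x|\ge1 .
\end{equation}
For $|x|\le1$ the last term is replaced by $O(|\Psi_r|+|\Psi_{rr}|)$. For our profiles this error is $O(e^{-\lambda\rho})$, by Proposition \ref{family}(b).

\section{Stability of the sharp wave}

The first estimate shows that an error in amplitude costs only a proportional shift.

\begin{proposition}\label{stab}
There exist $\e_0\in\,]0,1[$ and $K_0\ge1$ with the following property. Given $\e\in\,]0,\e_0]$ and $S\geq0$, there is $T_0$ such that, if $t_0\ge T_0$, $|s|\le S$, $z\in\R^N$, and $u$ is an entropy solution for $t\geq t_0$ with
$$
u(t_0,x)\le(1+\e)\,U\big(|x-z|-\xi(t_0)-s\big),
$$
then, uniformly in $x$ as $t\to\infty$,
$$
u(t,x)\le(1+o(1))\,U\big(|x-z|-\xi(t)-s-K_0\e\big).
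$$
The same holds with both inequalities reversed and $\e$ replaced by $-\e$ in them.
\end{proposition}

\pf We may assume $z=0$. Put $\mu_1=|F'(1)|/4$. The quotient
$$
Q(\alpha,v):=\frac{\alpha^mF(v)-F(\alpha v)}{\alpha-1}
$$
is bounded and tends to $4\mu_1$ as $(\alpha,v)\to(1,1)$. By Proposition \ref{family}(b) there are $\e_0\le1/6$ and $K_1$ such that
$$
Q(\alpha,U_\kappa)+K_1|U_\kappa'|\ge2\mu_1\qquad\hbox{for }y<0,\ 0<|\alpha-1|\le3\e_0\hbox{ and small }\kappa .
$$
Consider $\Psi=\alpha(t)U_{\kappa(t)}(r-\rho(t))$, where
$$
a(t)=2\e e^{-\mu_1(t-t_0)}+t^{-3/2},\qquad\alpha=1\pm a,\qquad\kappa=\frac{N-1}{\sigma t},
$$
$$
\rho(t)=\xi(t)+s\pm\Big(\e+K\int_{t_0}^ta\Big).
$$
For large $t_0$ we have $a\le3\e$, $a'\ge-\mu_1a$ and $\int_{t_0}^\infty a\le3\e/\mu_1$. Proposition \ref{family}(a) gives $\sigma_\kappa=\xi'+O(t^{-2})$. So we can fix $K$, independent of $\e$ and $S$, such that
\begin{equation}\label{RH1}
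\pm\big(\rho'-\alpha^{m-1}\sigma_\kappa\big)\ge2(K_1+1)\,a .
\end{equation}
This is the condition on the front in Lemma \ref{comp}.

By homogeneity, (\ref{ode}) and (\ref{radial}), for $|x|\ge1$ and $y=|x|-\eta-\rho<0$,
\begin{align*}
\mathcal N\psi^\eta={}&\alpha'U_\kappa+\alpha|U_\kappa'|\big(\rho'-\alpha^{m-1}\sigma_\kappa\big)+(\alpha-1)\,Q(\alpha,U_\kappa)\\
&+\alpha\kappa'\,\partial_\kappa U_\kappa+\alpha^m\Big(\frac{N-1}{|x|}-\kappa\Big)J_\kappa(U_\kappa).
\end{align*}
The fourth term is $O(t^{-2})(1+|U'_\kappa|)$. In the fifth, $J_\kappa(U_\kappa)\le Ce^{\lambda y}$. The factor in brackets is $O(t^{-2}(|y|+\log t))$ if $|x|\ge\sigma t/2$, and otherwise $e^{\lambda y}$ is exponentially small in $t$. The errors for $|x|\le1$ are exponentially small too. Therefore, for large $t_0$,
$$
\pm\mathcal N\psi^\eta\ge a\,(\mu_1+|U_\kappa'|)-C\,\frac{\log t}{t^2}\,(1+|U_\kappa'|)\ge0 .
$$
The ordering at time $t_0$ follows from Proposition \ref{family}(c) when $t_0$ is large, since $a(t_0)\ge2\e$ and the front has been moved by $\e$. Lemma \ref{comp}, and Proposition \ref{family}(c) once more, give the result with $K_0=2+3K/\mu_1$. \fin

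The second estimate takes the place of the strong maximum principle.

\begin{proposition}\label{gain}
Let $I_0\subset\,]-\infty,0[$ be a compact interval of positive length and let $d>0$. There exist $\mu\in\,]0,\e_0]$ and $\e_1,T_1,\rho_1>0$ with the following property. Let $\bar\rho\ge\rho_1$, $z\in\R^N$ and $Y=|x-z|-\bar\rho$. If
$$
u(t_0,x)\le(1+\e_1)\,U(Y)\ \hbox{ for all }x,\qquad u(t_0,x)\le U(Y)-d\ \hbox{ when }Y\in I_0,
$$
then
$$
u(t_0+T_1,x)\le\Big(1+\frac\mu{2K_0}\Big)\,U\big(Y-\sigma T_1+\mu\big).
$$
The same holds with the three inequalities reversed and the signs of $\e_1$, $d$ and $\mu$ changed in them.
\end{proposition}

\pf We may assume $z=0$ and $t_0=0$. In the variable $y<0$, linearization about the wave gives the operator
$$
\mathcal LP=P_t-\big(\partial_p\a\,P_y+\partial_v\a\,P\big)_y-\sigma P_y-F'(U)P ,
$$
with the derivatives of $\a$ evaluated at $(U,U')$. It is uniformly parabolic on compact subsets of $]-\infty,0[$. Translation invariance and homogeneity give
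\begin{equation}\label{LU}
\mathcal L|U'|=0,\qquad\mathcal LU=mF(U)-UF'(U)-2k|U'|,\qquad k:=\frac{(m-1)\sigma}2 .
\end{equation}

\noindent{\it Step 1. Three linear perturbations.} Since $U'(0_-)=-\infty$, there is $\ell>0$ such that
$$|U'|\ge1,\qquad k|U'|\ge|mF(U)-UF'(U)|\qquad\hbox{in }[-\ell,0[.$$
Choose $L\ge2\ell$ such that $|U'|\le u_+/(16K_0)$ for $y\le-L$, and put $T_1=2+2/k$.

The first perturbation spreads the deficit. Take smooth functions $y_1(t)<y_2(t)<0$ on $[0,T_1]$ such that $[y_1(0),y_2(0)]$ lies in the interior of $I_0$, and $]y_1(t),y_2(t)[\,\supset[-L,-\ell]$ for $t\ge1$. Let
$$
q=(y_2-y)(y-y_1),\qquad P_0=-e^{-\Lambda_0t}(q^+)^3 .
$$
Since $q_y^2=(y_2-y_1)^2-4q$, where $q>0$ we have
$$\mathcal LP_0\ge e^{-\Lambda_0t}\,q\,\big(\Lambda_0q^2-Cq+C^{-1}\big),$$
with $C$ independent of $\Lambda_0$. For large $\Lambda_0$, then, $\mathcal LP_0\ge0$ everywhere, and $\mathcal LP_0>0$ in $[1,T_1]\times[-L,-\ell]$.

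The second perturbation lowers the shock and delays it. Let $g_1(t)$ be smooth and nonincreasing, equal to $0$ in $[0,1]$ and to $-1$ in $[2,T_1]$. Put $\zeta_1(t)=k\int_0^tg_1-g_1(t)$, so that $\zeta_1(T_1)\le-1$. Let $0\le\chi(y)\le1$ be smooth, equal to $1$ for $y\ge-\ell$ and to $0$ for $y\le-2\ell$, and set
$$
P_1=\chi\,\big(g_1U+\zeta_1|U'|\big).
$$
By (\ref{LU}), in $[-\ell,0[$ we have
$$
\mathcal LP_1=|g_1'|\,(|U'|-U)+|g_1|\,\big(k|U'|-mF(U)+UF'(U)\big)\ge0 .
$$
For $y\le-\ell$, the function $\mathcal LP_1$ is bounded and vanishes outside $[1,T_1]\times[-2\ell,-\ell]$. Hence $\mathcal L(P_0+\theta P_1)\ge0$ for small $\theta>0$.

The third perturbation gives strictness. By (\ref{LU}) and $U\geq u_+$, the function $P_2=e^{\Lambda_1t}(U+|U'|)$ satisfies $\mathcal LP_2\ge1+|U'|$ for large $\Lambda_1$.

\smallskip
\noindent{\it Step 2. Amplitude and shift.} For $\theta'>0$, the sum $P=P_0+\theta P_1+\theta'P_2$ satisfies
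\begin{equation}\label{strict}
\mathcal LP\ge\theta'(1+|U'|).
\end{equation}
We write it as $P=g\,U+\zeta\,|U'|$, with
$$
\zeta(t)=\theta\zeta_1+\theta'e^{\Lambda_1t},\qquad
g(t,y)=\frac{P_0}U+\theta\chi g_1-\theta(1-\chi)\zeta_1\frac{|U'|}U+\theta'e^{\Lambda_1t}.
$$
The function $g$ is independent of $y$ near $y=0$. By Proposition \ref{family}(b), $g$, $g_t$, $g_y$, $g_{yy}$ are bounded, and $|g_y|\le C|U'|$.

Put $\mu_0=\theta|\zeta_1(T_1)|/2$. At time $T_1$, the sum of the first three terms of $g$ is nonpositive in $[-\ell,0[$. It is also nonpositive in $[-L,-\ell]$ if $\theta$ is small, because $P_0<0$ there. For $y\le-L$ it is at most $\mu_0/(8K_0)$. Fix such a $\theta$, and take $\theta'=e^{-\Lambda_1T_1}\mu_0/(8K_0)$. Then
\begin{equation}\label{final}
\zeta(T_1)\le-\mu_0,\qquad g(T_1,\cdot)\le\frac{\mu_0}{4K_0}.
\end{equation}

\smallskip
\noindent{\it Step 3. The nonlinear barriers.} For small $\e\ne0$ of either sign, let
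$$
\Psi(t,r)=\big(1+\e g(t,y)\big)U(y),\qquad y=r-\rho(t),\qquad\rho(t)=\bar\rho+\sigma t+\e\zeta(t).
$$
This is a profile, and $\Psi\le1$ if $\e<0$, since $g(t,-\infty)>0$. We claim that
\begin{equation}\label{taylor}
\mathcal N\psi^\eta=\e\,\mathcal LP+O(\e^2)(1+|U'|)+O(1/\bar\rho).
\end{equation}
The last term accounts for the curvature in (\ref{radial}) and for the set $|x|\le1$, as $\mathcal J\le Ce^{\lambda y}$. Away from $y=0$, the rest is Taylor's formula. Near $y=0$ the factor $\alpha=1+\e g$ depends only on $t$, and the first three terms of (\ref{radial}) add up to
$$
\alpha'U+\alpha|U'|(\rho'-\alpha^{m-1}\sigma)+\alpha^mF(U)-F(\alpha U).
$$
Expanding in $\e$ and using (\ref{LU}) gives (\ref{taylor}).

Dividing (\ref{strict}) by $|U'|$ and letting $y\uparrow0$, we get $\zeta'-2kg(t,0)\ge\theta'$. Hence
$$\rho'-h^{m-1}=\e\big(\zeta'-2kg(t,0)\big)+O(\e^2)$$
has the sign of $\e$. By (\ref{strict}) and (\ref{taylor}), so has $\mathcal N\psi^\eta$, if we first fix $|\e|$ small and then take $\bar\rho$ large.

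At time zero, $\Psi=(1+\e\theta')U(Y-\e\theta')$ for $Y=r-\bar\rho\notin I_0$, and $\Psi=U(Y)+O(\e)$ for $Y\in I_0$. Replacing $|x|$ by $\langle x\rangle$ changes a profile only by a factor $1+O(e^{-\lambda\bar\rho})$. So the hypotheses give the initial ordering, provided $|\e|$ is also small with respect to $d$ and $\e_1=|\e|\theta'/2$. Lemma \ref{comp} and (\ref{final}) prove both statements with $\mu=|\e|\mu_0$. \fin

\section{Asymptotic behaviour of solutions of the parabolic problem}

\noindent{\bf Proof of Theorem \ref{main}.} Let $\e_0$ be as in Proposition \ref{stab}. Put $\rho_0=\xi(T_0)$, where $T_0$ corresponds to $\e=\e_0$ and $S=0$ and is so large that $\rho_0>0$.

\medskip
\noindent{\it Step 1. Trapping between two waves.} If (\ref{inv}) holds in $B_{\rho_0}(z)$, then $u(t_0,x)\ge(1-\e_0)U(|x-z|-\xi(T_0))$. Also $u_0\le(1+\e_0)U(|x|-\xi(T))$ for large $T$. Apply Proposition \ref{stab} to translates of $u$ in time. Since $\xi(t+t')-\xi(t)$ is bounded as $t\to\infty$ for fixed $t'$, there is $M$ such that
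\begin{equation}\label{trap}
(1-o(1))\,U\big(|x|-\xi(t)+M\big)\le u(t,x)\le(1+o(1))\,U\big(|x|-\xi(t)-M\big).
\end{equation}

\medskip
\noindent{\it Step 2. Convergence along a ray.} Fix $e$ and put $u_e(t,y)=u(t,(\xi(t)+y)e)$ for $y\ge-\xi(t)$. Define
\begin{align*}
s_+&:=\inf\{s:\ u_e(t,y)\le(1+o(1))\,U(y-s)\hbox{ uniformly in $y$ as }t\to\infty\},\\
s_-&:=\sup\{s:\ u_e(t,y)\ge(1-o(1))\,U(y-s)\hbox{ uniformly in $y$ as }t\to\infty\}.
\end{align*}
By (\ref{trap}), $-M\le s_-\le s_+\le M$. Suppose that $w:=s_+-s_->0$. Put $y_*=s_--1$ and $Y_*=y_*-\frac12(s_++s_-)=-1-\frac w2$. We distinguish two cases, one of which must occur.

{\it Case 1: $u_e(t,y_*)\le U(Y_*)$ for arbitrarily large $t$.} Apply Proposition \ref{gain} with
$$
I_0=\Big[Y_*-\frac w2,\,Y_*-\frac w4\Big],\qquad d=U\Big(Y_*-\frac w4\Big)-U(Y_*)>0 .
$$
Once $\mu,\e_1,T_1,\rho_1$ are fixed, choose $\delta=\min(\mu/8,R_0)$ and $K=4R_0^2/\delta$. Let $t$ be a large time as in Case 1, and set
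$$
z=-Ke,\qquad\bar\rho=\xi(t)+K+s_++2\delta,\qquad Y=|x-z|-\bar\rho .
$$
By (\ref{Tup}), for $|x|\ge K^2/\delta$,
$$
u(t,x)\le u_e(t,Y+s_++\delta)\le(1+\e_1)\,U(Y).
$$
The resulting bound also holds for $|x|\le K^2/\delta$, where its right side exceeds $1$. If $Y\in I_0$, then $Y+s_++\delta\ge y_*$, and (\ref{M}) gives $u(t,x)\le U(Y_*)\le U(Y)-d$. So Proposition \ref{gain} applies. As $\xi(t)+\sigma T_1\le\xi(t+T_1)+\delta$ for large $t$,
$$
u(t+T_1,x)\le\Big(1+\frac\mu{2K_0}\Big)\,U\big(|x+Ke|-K-\xi(t+T_1)-s_+-3\delta+\mu\big).
$$
Now use Proposition \ref{stab} with $\e=\mu/(2K_0)$. On the ray $x=re$ we have $|x+Ke|-K=r$. Hence, as $t'\to\infty$,
$$
u_e(t',y)\le(1+o(1))\,U\Big(y-s_+-3\delta+\frac\mu2\Big).
$$
Since $3\delta<\mu/2$, this contradicts the definition of $s_+$.

{\it Case 2: $u_e(t,y_*)\ge U(Y_*)$ for arbitrarily large $t$.} Take
$$
I_0=\Big[Y_*+\frac w4,\,Y_*+\frac w2\Big],\qquad d=U(Y_*)-U\Big(Y_*+\frac w4\Big),
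$$
define $\delta$ and $K$ as before, and set $z=Ke$ and $\bar\rho=\xi(t)-K+s_--2\delta$. By (\ref{Tlow}),
$$u(t,x)\ge u_e(t,Y+s_--\delta)\ge(1-\e_1)\,U(Y).$$
If $Y\in I_0$, then $Y+s_--\delta\le y_*$, so that $u(t,x)\ge U(Y_*)\ge U(Y)+d$. On the ray, $|x-Ke|+K=r$ for $r\ge K$, while $u\to1$ for $r\le K$. The lower halves of Propositions \ref{gain} and \ref{stab} therefore give
$$
u_e(t',y)\ge(1-o(1))\,U\Big(y-s_-+2\delta-\frac\mu2\Big),
$$
which contradicts the definition of $s_-$.

Thus $s_-=s_+=:s(e)$. By (\ref{M}), for $r\ge8R_0$,
$$
u\big(t,(r+2R_0|e-e'|)e\big)\le u(t,re')\le u\big(t,(r-2R_0|e-e'|)e\big).
$$
So $s$ is $2R_0$--Lipschitz, and a finite net of directions shows that the convergence is uniform in $e$. For $r\le8R_0$ we use (\ref{trap}). This proves (i).

\medskip
\noindent{\it Step 3. The shock.} Let $R(t,e)=\sup\{r:u(t,re)>0\}$. By (\ref{M}) and (i), for large $t$ the function $R(t,\cdot)$ is $2R_0$--Lipschitz and describes the support. Moreover, uniformly in $e$,
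\begin{equation}\label{upper}
R(t,e)=\xi(t)+s(e)+o(1),\qquad\uin(t,e)\le u_++o(1).
\end{equation}
Fix $e$ and a large time $t_0$, and put $R=R(t_0,e)$ and $A=1+5R_0/R$. By (\ref{M}), $u(t_0,r'e')=0$ if $r'-2R_0|e-e'|>R$. This set contains the ball $B_\varrho((R+A\varrho)e)$ for every $\varrho>0$, because in that ball $r'>R+(A-1)\varrho$ and $|e-e'|\le2\varrho/R$. Lemma \ref{speed} with $k=1$ gives
\begin{equation}\label{onesided}
R(t,e)\le R(t_0,e)+2(t-t_0)\qquad\hbox{for }t\ge t_0 .
\end{equation}

Now let $k>\uin(t_0,e)$, and choose $r_1<r_2<R$, close to $R$, with $u(t_0,r_1e)<k$. By (\ref{M}), the mean of $u(t_0)$ over a small ball centred at $r_2e$ is less than $k$. This persists for $t$ near $t_0$, by continuity in $L^1$. Again by (\ref{M}), that mean bounds $u(t)$ from above in a fixed neighbourhood of $Re$. So Lemma \ref{speed} gives $R(t,e)\le R+Ak^{m-1}(t-t_0)$ for small $t-t_0>0$. In terms of the upper right derivative,
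\begin{equation}\label{dini}
D^+R(t,e)\le(1+o(1))\,\uin(t,e)^{m-1}.
\end{equation}
By (\ref{onesided}), $R(t,e)-2t$ is nonincreasing, so we may integrate (\ref{dini}):
$$
\sigma-o(1)=R(t+1,e)-R(t,e)\le(1+o(1))\int_t^{t+1}\uin(\tau,e)^{m-1}\,d\tau .
$$
The integrand is at most $\sigma+o(1)$, by (\ref{upper}). Hence it tends to $\sigma=u_+^{m-1}$ in the mean, uniformly in $e$. This proves (ii).

\medskip
\noindent{\it Step 4. The one--dimensional and radial cases.} We fix $e$ and drop it from $R$ and $\uin$. Let $h<u_+$ satisfy $mh^{m-1}>\sigma$. We shall prove that $\uin(t)\ge h$ for all large $t$. Define
$$
\Sigma(a)=\frac{h^m-a^m}{h-a}\ \hbox{ for }0\le a<h,\qquad\Sigma(a)=mh^{m-1}\ \hbox{ for }a\ge h .
$$
This function is continuous and nondecreasing, and $\Sigma(a)>a^{m-1}$ in $[0,u_+]$. So there is $\delta>0$ such that
\begin{equation}\label{chord}
\Sigma\big((a-\delta)^+\big)\ge a^{m-1}+3\delta\qquad\hbox{for }0\le a\le u_++\delta .
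\end{equation}
Fix $h<h_1<h_2<u_+$. Let $W(v)=\e\,((v-h)^+)^2$ in $[0,h_1]$. Extend it as a smooth function on $]h,h_2[$ with $W'>0$ and $W(h_2)=\infty$, and put $W=\infty$ for $v\geq h_2$. For $v>h$ let $\mathcal J=v^m(1+v^2W'^2)^{-1/2}$. We choose $\e>0$ so small that
\begin{equation}\label{fast}
\mathcal J'+\Big(F-\frac{N-1}r\,\mathcal J\Big)W'\ge mh^{m-1}-\delta\qquad\hbox{for }h<v\le h_1,\ r\ge1 .
\end{equation}
By (i), for large $t$,
\begin{equation}\label{apriori}
u(t,re)\ge h_2\qquad\hbox{for }0\le r\le R(t)-\tfrac12W(h_1).
\end{equation}
Let $\Gamma(t)$ be the least $\Gamma\ge0$ such that $u(t,re)\ge v$ whenever $0\le r<R(t)-\Gamma-W(v)$. It is finite by (\ref{apriori}), and $\Gamma(t)=0$ implies $\uin(t)\ge h$.

Given a large $t_0$ and a speed $0\le c\le mh^{m-1}-\delta$, put
$$
X(t,v)=R(t_0)-\Gamma(t_0)+c\,(t-t_0)-W(v),
$$
$$
\mathcal J(v)=\max\big(v^m,\;h^m-c\,(h-v)\big)\quad\hbox{for }v\le h .
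$$
The second entry realizes the maximum on the interval $[a_c,h]$, where $a_c$ is the least $a\geq0$ with $\Sigma(a)\ge c$. We repeat the proof of the lower half of Lemma \ref{comp} with this $X$, taking $\b=-\mathcal J\,\nabla\langle x\rangle$ for $v\le h$. If $N=1$ we replace $\langle x\rangle$ by $\langle x-z\rangle+|z|$, with $z=(2R_0+2)e$, so that the other side of the barrier lies in $[u\ge h_2]$.

Condition (\ref{adm}) holds because $\mathcal J\ge v^m$ for $v\le h$. In (\ref{subineq}) the sign of $\mathcal G$ matters only at points where $v>u(t,x)$ and $\varphi\ne0$. There are no such points with $v\ge h_1$, by (\ref{apriori}) and (\ref{upper}), as long as $t-t_0\le1$ and $c(t-t_0)\le W(h_1)/4$. For $a_c<v<h_1$ we have $\mathcal G\ge0$, by (\ref{G}) and (\ref{fast}). Consequently the barrier stays below $u$, that is,
\begin{equation}\label{gap}
\Gamma(t)\le\big(\Gamma(t_0)+R(t)-R(t_0)-c\,(t-t_0)\big)^+,
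\end{equation}
provided that $u(t,re)\ge a_c$ for $r<X(t,0)$ during the time considered.

For $c=0$ we have $a_c=0$, and the proviso is void. With (\ref{onesided}), this shows that $\Gamma(t)-2t$ is nonincreasing.

Suppose next that $\Gamma(t_0)>0$. Take $a'=(\uin(t_0)-\delta)^+$ and $c=\Sigma(a')-\delta$, so that $a_c\le a'$. The mean of $u(t_0,re)$ over $R(t_0)-\Gamma(t_0)/2<r<R(t_0)$ is at least $\uin(t_0)$. Continuity in $L^1$ and (\ref{M}) then give $u(t,re)\ge a'$ for $r\le R(t_0)-\Gamma(t_0)/2$ and $t$ near $t_0$. So the proviso holds for a short time. From (\ref{gap}), (\ref{dini}), (\ref{upper}) and (\ref{chord}) we obtain
$$
D^+\Gamma(t_0)\le\uin(t_0)^{m-1}+\delta-c\le-\delta .
$$
On the other hand, $\Gamma'=0$ a.e.\ in $[\Gamma=0]$. It follows that $\Gamma$ is nonincreasing and vanishes after a finite time.

Letting $h\uparrow u_+$ and recalling (\ref{upper}), we get $\uin(t)\to u_+$. For small $\eta>0$ and $R(t)-\eta<r<R(t)$ we have $\uin(t)\le u(t,re)\le U(-\eta)+o(1)$. For $r\le R(t)-\eta$, part (i) gives uniform convergence. This proves (iii).

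\medskip
\noindent{\it Step 5. Invasion for Fisher--KPP reactions.} Assume that $F>0$ in $]0,1[$, $F'(0)>0$ and $u_0\not\equiv0$, and suppose that (\ref{inv}) fails. By (\ref{M}), $u<1-\e_0$ outside $B:=B_{\rho_0+4R_0}(0)$ at all times. So $F(u)\ge c_1u$ there, for some $c_1>0$. By (\ref{weak}), the mass $\mathcal M(t)=\int u(t)\,dx$ satisfies
\begin{equation}\label{mass}
\mathcal M'=\int F(u)\,dx\ge c_1\int_{\R^N\setminus B}u\,dx\ge c_1\big(\mathcal M-|B|\big).
\end{equation}
Lemma \ref{speed} gives $\mathcal M(t)\le C(R_0+t)^N$, which excludes exponential growth. Hence $0<\mathcal M(0)\le\mathcal M(t)\le|B|$ for all $t$.

Take $G\in C_c^\infty(\R^N)$ with $G=|x|^2$ in $B$. For small $\delta>0$, apply Lemma \ref{sub} with $v_0=0$, $\varphi=v+\delta G$ and $\b=\a(v,-\delta\nabla G)$. Condition (\ref{adm}) is again the monotonicity of $\a$. The integral with respect to $v$ in (\ref{subineq}) equals
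$$
\int_0^u\dv\b\,dv-\delta\,\b(x,u)\cdot\nabla G+F(u)(u+\delta G).
$$
In $B$, (\ref{ell}) gives $\dv\b\le-\delta v^{m+2}/2$ and $|\delta\,\b\cdot\nabla G|\le C\delta^2$. Outside $B$ the first two terms are bounded by $Cu$. Using (\ref{mass}),
$$
E(t)-E(0)\le\int_0^t\Big(-\frac{\delta}{2(m+3)}\int_Bu^{m+3}\,dx+C\delta^2+C\mathcal M'\Big)\,dt' .
$$
We have $\int_Bu\ge\mathcal M(0)-\mathcal M'/c_1$. By Jensen's inequality, $\int_Bu^{m+3}\ge c_2-C\mathcal M'$, with $c_2>0$ independent of $\delta$. Fixing $\delta$ small, we obtain
$$E(t)\le E(0)-c_3t+C\mathcal M(t)$$
for some $c_3>0$. This is impossible, because $E=\int(u^2/2+\delta Gu)\,dx$ and $\mathcal M$ are bounded. Hence (\ref{inv}) holds. \fin

\end{document}
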